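\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{{\bf Inner product spaces in which every Chebyshev set is convex: infinite-dimensional examples and farthest points}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a dense hyperplane of $\ell^2$ in which every Chebyshev set is convex and every set with unique farthest points is a singleton. Thus the Bunt--Motzkin theorem, which is known to fail in the space of finitely supported sequences and in $\ell^2$, holds in an inner product space lying between the two. Both properties persist under every equivalent inner product. The construction rests on a trichotomy for the nearest and farthest point maps of an arbitrary closed subset of a separable Hilbert space.
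\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
A subset $K$ of a real inner product space $X$ is a Chebyshev set if each point of $X$ has exactly one nearest point in $K$. By the theorem of Bunt \cite{Bunt} and Motzkin \cite{Motzkin}, such a set is convex when $X$ is finite-dimensional. What remains of this in infinite dimension is a classical problem of approximation theory, going back to Efimov and Stechkin and to Klee \cite{Klee}; see \cite{BV,FM} and \cite[Chapter 12]{Deutsch}. In a Hilbert space convexity is known under extra hypotheses on the set, such as weak closedness or continuity of the metric projection \cite{Asplund69,BV}. Without them, the answers obtained so far are negative. Johnson \cite{Johnson}, with a correction by Jiang \cite{Jiang}, found a nonconvex Chebyshev set in the space $c_{00}$ of finitely supported sequences with the Euclidean norm. The recent preprint \cite{NC} constructs one in every infinite-dimensional real Hilbert space.

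These results leave open whether the Bunt--Motzkin theorem holds in \emph{any} infinite-dimensional inner product space. The same can be asked of its companion for farthest points \cite{Klee}: in finite dimension, a set in which every point of the space has exactly one farthest point is a singleton. We answer both questions affirmatively. Every infinite-dimensional Hilbert space of density at most the continuum has a dense hyperplane in which both theorems hold (Theorem \ref{thm_main}). We know of no earlier infinite-dimensional inner product space with either property.

The hyperplane is built by a transfinite diagonalization of Bernstein type, a method which Pol \cite{Pol} and van Mill \cite{vanMill} used to obtain pre-Hilbert spaces with few continuous maps. Diagonalization alone does not solve our problem. It cannot eliminate maps that send $x$ to a multiple of $x$ plus a vector from a fixed finite-dimensional subspace, and the nearest point maps of sets of revolution have this form. The new part of the argument is geometric. We show that a nonconvex set whose nearest point map has this form, even locally, must produce a large family of points with two nearest points, or a point with a large family of nearest points.

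The paper is organized as follows.

Section \ref{sec_basic} sets up a notation that covers nearest and farthest points at once. We recall the link with the differentiability of a convex function, due to Asplund \cite{Asplund69}, introduce the rays along which the optimal point stays fixed, and give a criterion for the compactness of optimal sequences.

Section \ref{sec_radial} studies the open sets on which the optimal point of $x$ lies in the span of $x$ and a finite-dimensional subspace $F$. There the distance function is locally invariant under rotations about $F$, and this structure propagates along rays.

In Section \ref{sec_tri} we follow these rays to their end points and prove the trichotomy, Theorem \ref{thm_tri}. Its main step applies Ekeland's principle to the length of the rays, in the manner of the generic differentiability argument of Ekeland and Lebourg \cite{EL}. Examples show that none of the three alternatives can be omitted.

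Section \ref{sec_hyper} shows that each alternative allows us to exclude a given set by prescribing at most two values of a linear functional. The main theorem follows by transfinite recursion.

Section \ref{sec_appl} contains applications, among them a convexity criterion for Chebyshev sets in Hilbert space itself. The counterexamples of \cite{Johnson,Jiang,NC} are used only for illustration.

\section{Basic notions}
\label{sec_basic}
All vector spaces are real, $\cc$ is the cardinality of the continuum, and dimension means Hamel dimension.

\subsection{Nearest and farthest points}
\begin{definition}
A nonempty subset $K$ of an inner product space $X$ is a \emph{Chebyshev set} if every $x\in X$ has exactly one nearest point in $K$. It is \emph{uniquely remotal} if it is bounded and every $x\in X$ has exactly one farthest point in $K$.
\end{definition}

Let $H$ be a Hilbert space and $\sigma\in\{1,-1\}$. Let $M\subseteq H$ be nonempty and closed, and bounded if $\sigma=-1$. We put
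\[
d(x)=\inf_{k\in M}\sigma\|x-k\|,\qquad P(x)=\{a\in M:\ \sigma\|x-a\|=d(x)\}.
\]
Thus $P(x)$ consists of the nearest points if $\sigma=1$ and of the farthest points if $\sigma=-1$. The function $d$ is $1$-Lipschitz and $|d|=\sigma d$. We call $M$ \emph{nontrivial} if $\sigma=1$ and $M$ is not convex, or if $\sigma=-1$ and $M$ has more than one point.

A sequence $(k_n)$ in $M$ is \emph{optimal} for $x$ if $\sigma\|x-k_n\|\to d(x)$. The point $x$ is \emph{regular} if every optimal sequence for $x$ converges. In that case all of them have the same limit $p(x)$, and $P(x)=\{p(x)\}$. The point $x$ is \emph{ambiguous} if $P(x)$ has at least two elements.

Since $s\mapsto s|s|$ is increasing, the function
\[
f(x):=\tfrac12\big(\sigma\|x\|^2-d(x)|d(x)|\big)=\sup_{k\in M}\sigma\big(\ip{x}{k}-\tfrac12\|k\|^2\big)
\]
is convex. It is Lipschitz on bounded sets. For $k\in M$ put
\[
\Delta(x,k)=\tfrac12\big(\sigma\|x-k\|^2-d(x)|d(x)|\big)\ge0.
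\]
A sequence is optimal for $x$ exactly when $\Delta(x,k_n)\to0$, and the second formula for $f$ gives
\begin{equation}
\label{eq_sub}
\sigma\ip{k}{h}\le f(x+h)-f(x)+\Delta(x,k)\qquad(k\in M,\ h\in H).
\end{equation}
The next proposition is well known.

\begin{proposition}
\label{prop_reg}
\leavevmode
\begin{itemize}
\item[(i)] If $x$ is regular, $x_n\to x$ and $a_n\in P(x_n)$, then $a_n\to p(x)$.
\item[(ii)] A point $x$ is regular if and only if $f$ is Fr\'echet differentiable at $x$. In that case $\nabla f(x)=\sigma p(x)$.
\item[(iii)] The regular points form a dense $G_\delta$ subset of $H$.
\end{itemize}
\end{proposition}
\begin{proof}
$(i)$ The sequence $(a_n)$ is optimal for $x$.

$(ii)$ Let $f$ be differentiable at $x$. Taking the supremum in \eqref{eq_sub} over $\|h\|=s$ gives
\[
\|\sigma k-\nabla f(x)\|\le \omega(s)+\Delta(x,k)/s,
\]
where $\omega(s)\to0$ as $s\to0$. Hence optimal sequences converge to $\sigma\nabla f(x)$. Conversely, let $x$ be regular and $0\ne h_n\to0$. Choose $k_n\in M$ with $\Delta(x+h_n,k_n)\le\|h_n\|^2$. Then $(k_n)$ is optimal for $x$, so $k_n\to p(x)$. Differentiability follows, since \eqref{eq_sub}, applied at $x$ and at $x+h_n$, gives
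\[
\sigma\ip{p(x)}{h_n}\le f(x+h_n)-f(x)\le\sigma\ip{k_n}{h_n}+\|h_n\|^2.
\]

$(iii)$ The points of Fr\'echet differentiability of a continuous convex function on a Hilbert space form a dense $G_\delta$ set \cite{Asplund68}.
\end{proof}

By $(ii)$, at a regular point $x$ with $d(x)\ne0$ the function $d$ is differentiable, and its gradient is the unit vector
\[
\nu(x):=\frac{x-p(x)}{d(x)}.
\]

\subsection{Rays and their end points}
Put $\Theta=(0,1)$ if $\sigma=1$ and $\Theta=(1,\infty)$ if $\sigma=-1$.

\begin{lemma}
\label{lem_ray}
If $a\in P(x)$ and $\theta\in\Theta$, then $y=a+\theta(x-a)$ is regular and $p(y)=a$.
\end{lemma}
\begin{proof}
The expression $\|y-k\|^2-\|y-a\|^2$ is affine in $y$. Hence, for $k\in M$,
\[
\sigma\big(\|y-k\|^2-\|y-a\|^2\big)=\theta\sigma\big(\|x-k\|^2-\|x-a\|^2\big)+\sigma(1-\theta)\|k-a\|^2.
\]
The right-hand side is at least $|1-\theta|\,\|k-a\|^2$.
\end{proof}

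Let $x$ be regular with $d(x)\ne0$, and put $\gamma_x(t)=p(x)+t\nu(x)$, so that $\gamma_x(d(x))=x$. For $\sigma t>0$ we have $d(\gamma_x(t))\le t$, with equality exactly when $p(x)\in P(\gamma_x(t))$. We define
\[
\tau(x)=\sup\{t:\ \sigma t>0,\ d(\gamma_x(t))=t\}\ge d(x).
\]
By Lemma \ref{lem_ray}, if $\sigma t>0$ and $t<\tau(x)$, then $\gamma_x(t)$ is regular and $p(\gamma_x(t))=p(x)$. We say that the ray of $x$ is \emph{finite} if $0<\sigma\tau(x)<\infty$. Its \emph{end point} is then $e(x):=\gamma_x(\tau(x))$. By continuity, $d(e(x))=\tau(x)$ and $p(x)\in P(e(x))$.

\begin{lemma}
\label{lem_finite}
If $M$ is nontrivial, there is a nonempty open set $O_0$ on which $d\ne0$ and in which every regular point has a finite ray.
\end{lemma}
\begin{proof}
If $\sigma=-1$, then $d\le-\frac12\operatorname{diam}M<0$ everywhere, and we take $O_0=H$.

If $\sigma=1$, choose $z\notin M$ in the convex hull of $M$ and put $O_0=\{x:\|x-z\|<d(x)\}$. Suppose that $x\in O_0$ is regular and $\tau(x)=\infty$. Then $\|\gamma_x(t)-k\|\ge t$ for all $t>0$ and $k\in M$. Letting $t\to\infty$ gives $\ip{k-p(x)}{\nu(x)}\le0$, and so the same inequality holds with $z$ in place of $k$. But $\ip{z-p(x)}{\nu(x)}=d(x)+\ip{z-x}{\nu(x)}>0$.
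\end{proof}

\subsection{Compactness of optimal sequences}
We measure the lack of compactness at $x$ by
\[
\beta(x)=\inf_{\eps,\,G}\ \sup\{\dist(k,G):\ k\in M,\ \sigma\|x-k\|<d(x)+\eps\},
\]
where $\eps>0$ and $G$ runs through the finite-dimensional subspaces of $H$.

\begin{proposition}
\label{prop_beta}
\leavevmode
\begin{itemize}
\item[(i)] The function $\beta$ is upper semicontinuous.
\item[(ii)] If $\beta(x)=0$, then $x$ is regular or ambiguous.
\item[(iii)] Let $Z$ be a closed subspace of finite codimension and $\eta\ge0$. If
\[
d(x+h)\ge d(x)-\eta\|h\|-o(\|h\|)\qquad\text{as $h\to0$ in $Z$},
\]
then $\beta(x)\le\eta|d(x)|$.
\end{itemize}
\end{proposition}
\begin{proof}
$(i)$ If $\|x'-x\|<\eps/4$ and $\sigma\|x'-k\|<d(x')+\eps/2$, then $\sigma\|x-k\|<d(x)+\eps$.

$(ii)$ An optimal sequence is bounded and, for every $\delta>0$, eventually lies within $\delta$ of a finite-dimensional subspace. So it is relatively compact, and its cluster points belong to $P(x)$. If $x$ is not ambiguous, the sequence converges.

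$(iii)$ We may assume that $Z\perp x$. The first formula for $f$ then gives
\[
f(x+h)-f(x)\le\eta|d(x)|\,\|h\|+o(\|h\|)\qquad(h\in Z).
\]
Taking the supremum in \eqref{eq_sub} over $h\in Z$ with $\|h\|=s$, we obtain
\[
\dist(k,Z^\perp)\le\eta|d(x)|+\omega(s)+\Delta(x,k)/s,
\]
where $\omega(s)\to0$ as $s\to0$. Take $G=Z^\perp$ in the definition of $\beta$, and let first $\eps$ and then $s$ tend to $0$.
\end{proof}

\subsection{Small subspaces and two classical tools}
A linear subspace is \emph{small} if its dimension is less than $\cc$. It need not be closed. An infinite-dimensional separable Hilbert space has dimension $\cc$, so its small subspaces have infinite codimension. A set $A$ that is residual in a nonempty open set lies in no proper subspace, because $A-A$ is a neighbourhood of $0$ by Baire's theorem.

We shall use the following two results.
\begin{itemize}
\item[(i)] \emph{Mycielski's theorem} \cite[Theorem 19.1]{Kechris}. Let $G$ be a nonempty Polish space without isolated points, and let $U_n\subseteq G^n$ be open and dense for each $n\geq 1$. Then there is a Cantor set $C\subseteq G$ such that every $n$-tuple of distinct points of $C$ belongs to $U_n$.
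\item[(ii)] \emph{Ekeland's principle} \cite{Ekeland}. Let $g$ be continuous and bounded below on a closed set $B\subseteq H$, and let $x_0\in B$ and $\eta>0$. Then there is $x\in B$ with $g(x)\le g(x_0)$ and $g(x')\ge g(x)-\eta\|x'-x\|$ for all $x'\in B$.
\end{itemize}

\section{Radial open sets}
\label{sec_radial}
In this section and the next, $H$ is separable and infinite-dimensional. We fix a finite-dimensional subspace $F$ and write $Q$ for the orthogonal projection onto $F^\perp$. For $x\notin F$ we put $S_x=F+\R x$.

\subsection{Definition and rotation invariance}
\begin{definition}
An open subset $O$ of $\{x\in H\setminus F:\ d(x)\ne0\}$ is \emph{$F$-radial} if $p(x)\in S_x$ for every regular $x\in O$. We denote by $\Om_F$ the union of all $F$-radial open sets.
\end{definition}
The set $\Om_F$ is itself $F$-radial.

\begin{proposition}
\label{prop_rot}
Every point of $\Om_F$ has a neighbourhood on which $d(w)$ and $f(w)$ depend only on $w-Qw$ and $\|Qw\|$.
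\end{proposition}
\begin{proof}
We first show that $P(w)$ meets $S_w$ for every $w\in\Om_F$. Take regular points $w_n\in\Om_F$ with $w_n\to w$, and write $p(w_n)=b_n+\lambda_nQw_n$ with $b_n\in F$. The sequences $(b_n)$ and $(\lambda_n)$ are bounded. So a subsequence of $(p(w_n))$ converges, and its limit lies in $P(w)\cap S_w$.

Each point of $\Om_F$ has a neighbourhood in $\Om_F$ of the form
\[
\{y+\rho u:\ (y,\rho)\in U,\ u\in W\},
\]
where $U$ is open in $F\times(0,\infty)$ and $W$ is an open cap of the unit sphere of $F^\perp$. Fix $(y,\rho)\in U$ and a smooth path $u(s)$ in $W$, and put $w(s)=y+\rho u(s)$. The function $g(s)=f(w(s))$ is Lipschitz. At a point $s$ where it is differentiable, choose $a\in P(w(s))\cap S_{w(s)}$. By \eqref{eq_sub},
\[
g(s')-g(s)\ge\sigma\ip{a}{w(s')-w(s)}\qquad\text{for all }s'.
\]
Hence $g'(s)=\sigma\rho\ip{a}{u'(s)}$. This is $0$, because $u'(s)$ is orthogonal to $F$ and to $u(s)$. So $f$ is constant along the path. Since $\|w(s)\|$ is constant, $d$ is constant as well.
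\end{proof}

For $x\notin F$ and $h\in S_x^\perp$, let $R_h:S_x\to H$ be the linear isometry that fixes $F$ pointwise and satisfies
\[
R_hQx=\frac{\|Qx\|}{\|Qx+h\|}\,(Qx+h).
\]
The point $x$ will always be clear from the context. If $w\in S_x$ and $Qw=\kappa Qx$, then
\begin{equation}
\label{eq_R}
R_hw=w+\kappa h+O(\|h\|^2)\qquad\text{as }h\to0.
\end{equation}
For every $\eps>0$, the vectors $Qx+h$ with $h\in S_x^\perp$ and $\|h\|<\eps$ span $F^\perp$. Hence, for any small subspace $V$,
\begin{equation}
\label{eq_span}
\text{these vectors span an infinite-dimensional space modulo }V+F.
\end{equation}

\subsection{Propagation along rays}
\begin{proposition}
\label{prop_prop}
Assume that all ambiguous points lie in a small subspace $V$. Then the following assertions hold.
\begin{itemize}
\item[(i)] Every $x\in\Om_F$ is regular. For all sufficiently short $h\in S_x^\perp$ we have $R_hx\in\Om_F$ and
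\[
d(R_hx)=d(x),\qquad p(R_hx)=R_hp(x),\qquad\gamma_{R_hx}=R_h\circ\gamma_x.
\]
\item[(ii)] The end point of a finite ray never belongs to $\Om_F$.
\item[(iii)] Let $x\in\Om_F$ and $z=\gamma_x(t)$, where $\sigma t>0$ and $d(x)\le t\le\tau(x)$. If $z$ is regular and $z\notin F$, then $z\in\Om_F$.
\end{itemize}
\end{proposition}
\begin{proof}
$(i)$ By Proposition \ref{prop_rot} and \eqref{eq_R}, we have $d(x+h)=d(x)+O(\|h\|^2)$ for $x\in\Om_F$ and $h\in S_x^\perp$. So $\beta=0$ on $\Om_F$ by Proposition \ref{prop_beta}$(iii)$. By Proposition \ref{prop_beta}$(ii)$, every point of $\Om_F\setminus V$ is regular.

Near a given $x\in\Om_F$, write $f(w)=\widetilde f(w-Qw,\|Qw\|)$ with $\widetilde f$ defined on an open subset of $F\times(0,\infty)$. Then $f$ is differentiable at $w$ if and only if $\widetilde f$ is differentiable at $(w-Qw,\|Qw\|)$. One implication is the chain rule, and the other follows by restricting $f$ to $S_w$. In that case
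\begin{equation}
\label{eq_grad}
\nabla f(w)=\nabla_y\widetilde f+(\partial_\rho\widetilde f)\,\frac{Qw}{\|Qw\|}.
\end{equation}
By \eqref{eq_span} there are arbitrarily short $h$ with $R_hx\notin V$, and such a point $R_hx$ is regular. It corresponds to the same argument of $\widetilde f$ as $x$. Hence $x$ is regular too. The three identities follow from Proposition \ref{prop_rot} and \eqref{eq_grad}.

$(ii)$ We claim that $\tau(z)>d(z)$ for every $z\in\Om_F$. By $(i)$ and Proposition \ref{prop_reg}$(i)$, the field $\nu$ is continuous on $\Om_F$. It maps $\Om_F\cap S_z$ into the finite-dimensional space $S_z$. Peano's theorem gives a curve $c$ in $\Om_F\cap S_z$ with $c(0)=z$ and $c'=\nu(c)$. Since $\nabla d=\nu$, for small $s>0$ we have
\[
\sigma\|c(s)-p(z)\|\ge d(c(s))=d(z)+s=\sigma\|z-p(z)\|+s,\qquad\|c(s)-z\|\le s.
\]
This forces equality in the triangle inequality, so $c(s)=z+s\nu(z)=\gamma_z(d(z)+s)$. The claim follows.

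Now suppose that $z=e(x)\in\Om_F$. As $z$ is regular and $p(x)\in P(z)$, we have $p(z)=p(x)$ and $\gamma_z=\gamma_x$. Thus $\tau(z)=\tau(x)=d(z)$, contrary to the claim.

$(iii)$ We may assume that $t>d(x)$. Then $\theta=d(x)/t$ belongs to $\Theta$, and $x=p(z)+\theta(z-p(z))$. Let $z'$ be a regular point sufficiently close to $z$. Then $z'\notin F$ and $d(z')\ne0$. By Proposition \ref{prop_reg}$(i)$, the point
\[
x'=p(z')+\theta(z'-p(z'))
\]
lies in $\Om_F$, and $p(x')=p(z')$ by Lemma \ref{lem_ray}. So $p(z')\in S_{x'}$, and consequently $z'\in S_{x'}$. Since $z'\notin F$, it follows that $S_{z'}=S_{x'}$ contains $p(z')$. Hence a neighbourhood of $z$ is $F$-radial.
\end{proof}

\section{A trichotomy for closed subsets of a Hilbert space}
\label{sec_tri}
\begin{theorem}
\label{thm_tri}
Let $H$ be a separable infinite-dimensional Hilbert space, $M$ a nontrivial closed subset and $V$ a small subspace. Then at least one of the following assertions holds:
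\begin{itemize}
\item[(A)] there are $x\in H$ and $a\in P(x)$ such that $x$ and $a$ are linearly independent modulo $V$;
\item[(B)] there is an ambiguous point outside $V$;
\item[(C)] there is $x\in H$ such that $P(x)$ contains two points that are linearly independent modulo $V$.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose that all three fail, and let $O_0$ be as in Lemma \ref{lem_finite}.

\smallskip
\emph{Step 1: there is a finite-dimensional $F$ with $\Om_F\cap O_0\ne\emptyset$.}
Suppose not. Then for every finite-dimensional $F$, every nonempty open subset of $O_0$ contains a regular point $x$ such that $x$ and $p(x)$ are independent modulo $F$.

The set $G$ of regular points of $O_0$ is a Polish space without isolated points, and $p$ is continuous on $G$. Let $U_n$ be the set of $(x_1,\dots,x_n)\in G^n$ for which $x_1,p(x_1),\dots,x_n,p(x_n)$ are linearly independent. This set is open. It is also dense: choose the $x_i$ one after another, taking for $F$ the span of the vectors already obtained.

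By Mycielski's theorem there is a Cantor set $C\subseteq G$ such that the planes $\R x+\R p(x)$, $x\in C$, form a direct sum. Since (A) fails, each of these planes contains a nonzero vector of $V$. So $\dim V\ge\cc$, a contradiction.

\smallskip
We fix such an $F$. Since (B) fails, Proposition \ref{prop_prop} applies. Every point of $\Om_F\cap O_0$ is regular and has a finite ray. Put
\[
\Om'=\{x\in\Om_F\cap O_0:\ \text{the segment $[x,e(x)]$ does not meet $F$}\}.
\]

\emph{Step 2: $\Om'$ is not empty.}
Take $x\in\Om_F\cap O_0$, and suppose that $R_hx\notin\Om'$ for all sufficiently short $h\in S_x^\perp$. The case $h=0$ gives $t\in(d(x),\tau(x)]$ with $z:=\gamma_x(t)\in F$. Since $x\notin F$, the line $\gamma_x$ meets $F$ at no other parameter. In particular $p(x)=\gamma_x(0)\notin F$.

The line $\gamma_{R_hx}=R_h\circ\gamma_x$ also meets $F$ only at the parameter $t$, and it does so at the same point $z$. As $R_hx\notin\Om'$, we get $t\le\tau(R_hx)$, so $R_hp(x)\in P(z)$. Modulo $F$, the vector $R_hp(x)$ is a nonzero multiple of $Qx+h$. By \eqref{eq_span}, two of these vectors are independent modulo $V$. This is (C), a contradiction.

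\smallskip
\emph{Step 3: $\Om'$ is open, $\tau$ and $e$ are continuous on $\Om'$, and $e(x)$ is not regular for any $x\in\Om'$.}
Let $x\in\Om'$. If $t_1>\tau(x)$ is close enough to $\tau(x)$, then
\[
\sigma t_1>0,\qquad d(\gamma_x(t_1))<t_1,\qquad\gamma_x([d(x),t_1])\cap F=\emptyset.
\]
Since $p$ and $\nu$ are continuous on $\Om_F$, these conditions persist for all $x'$ near $x$. They imply $\tau(x')\le t_1$ and $x'\in\Om'$. So $\Om'$ is open and $\tau$ is upper semicontinuous on it.

If $\tau$ were not lower semicontinuous at $x$, there would be $x_n\to x$ with $\tau(x_n)\to t\in[d(x),\tau(x))$. Then $e(x_n)\to\gamma_x(t)$. This limit is regular and is not in $F$, so it belongs to $\Om_F$ by Proposition \ref{prop_prop}$(iii)$. Hence $e(x_n)\in\Om_F$ for large $n$, contrary to Proposition \ref{prop_prop}$(ii)$. Thus $\tau$, and with it $e$, is continuous. The same two assertions of Proposition \ref{prop_prop} show that $e(x)$ cannot be regular.

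\smallskip
\emph{Step 4: for every $\delta>0$, the set $\{x\in\Om':\beta(e(x))<\delta\}$ is open and dense in $\Om'$.}
It is open by Step 3 and Proposition \ref{prop_beta}$(i)$. For $x\in\Om'$ we have $e(x)\in S_x\setminus F$. So $Qe(x)=\kappa(x)Qx$, where $\kappa$ is continuous and has no zeros.

Let $x_0\in\Om'$. Choose a closed ball $B\subseteq\Om'$ with centre $x_0$ and arbitrarily small radius $r$, and a constant $L>0$, such that
\[
|\tau-\tau(x_0)|\le1,\qquad|\tau/\kappa|\le L\qquad\text{on }B.
\]
Apply Ekeland's principle on $B$ to $g=\tau+4r^{-2}\|\cdot-x_0\|^2$ with $\eta=\delta/(4L)$. The resulting point $x$ satisfies $\|x-x_0\|\le r/2$, because $g(x)\le g(x_0)$.

Let $Z=(S_x+\R x_0)^\perp$, and let $h\to0$ in $Z$. By \eqref{eq_R},
\[
\|R_hx-x\|=\|h\|+O(\|h\|^2),\qquad\|R_hx-x_0\|^2=\|x-x_0\|^2+O(\|h\|^2).
\]
The inequality $g(R_hx)\ge g(x)-\eta\|R_hx-x\|$ therefore gives
\[
t_h:=\min\{\tau(x),\tau(R_hx)\}\ge\tau(x)-\eta\|h\|-O(\|h\|^2).
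\]
The function $d$ has the value $t_h$ at $\gamma_{R_hx}(t_h)$. This point is at distance $\tau(x)-t_h$ from
\[
\gamma_{R_hx}(\tau(x))=R_he(x)=e(x)+\kappa(x)h+O(\|h\|^2).
\]
Since $d$ is $1$-Lipschitz and $d(e(x))=\tau(x)$, we obtain
\[
d\big(e(x)+\kappa(x)h\big)\ge d(e(x))-2\eta\|h\|-O(\|h\|^2).
\]
Proposition \ref{prop_beta}$(iii)$ now gives $\beta(e(x))\le2\eta|\tau(x)/\kappa(x)|\le\delta/2$. This proves density.

\smallskip
\emph{Step 5: conclusion.}
By Step 4, $\beta(e(x))=0$ for all $x$ in a residual subset of $\Om'$. For such $x$ the point $e(x)$ is not regular, so it is ambiguous by Proposition \ref{prop_beta}$(ii)$. Since (B) fails, $e(x)\in V$, and hence
\[
x\in F+\R e(x)\subseteq F+V.
\]
So the proper subspace $F+V$ contains a residual subset of a nonempty open set. This is impossible.
\end{proof}

Each of the three alternatives is needed, and so is the hypothesis that $M$ be nontrivial.
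\begin{example}
Let $\sigma=1$.
\begin{itemize}
\item[(i)] If $M$ is a nonconvex Chebyshev set \cite{NC}, there are no ambiguous points, and only (A) holds.
\item[(ii)] If $M=\{0,v\}$ with $v\ne0$ and $V=\R v$, only (B) holds.
\item[(iii)] If $M$ is the unit sphere and $V=\{0\}$, only (C) holds.
\item[(iv)] If $M$ is the closed unit ball and $V=\{0\}$, none of the three holds.
\end{itemize}
\end{example}

\section{Construction of the hyperplane}
\label{sec_hyper}
\subsection{Excluding one closed set}
\begin{definition}
\label{def_excl}
A linear subspace $X$ of a Hilbert space $H$ \emph{excludes} $M$, for the given sign $\sigma$, if one of the following conditions holds:
\begin{itemize}
\item[(E1)] there are $x\in H$, $a\in P(x)$ and $\theta\in\Theta$ with $a+\theta(x-a)\in X$ and $a\notin X$;
\item[(E2)] there is $x\in X$ such that $P(x)\cap X$ has at least two elements.
\end{itemize}
\end{definition}

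\begin{proposition}
\label{prop_excl}
Let $K\subseteq X$ be a Chebyshev set of $X$ $(\sigma=1)$ or a uniquely remotal set of $X$ $(\sigma=-1)$, and let $M$ be its closure in $H$. Then $X$ does not exclude $M$.
\end{proposition}
\begin{proof}
The sets $K$ and $M$ define the same function $d$. So $P(y)\cap K$ has exactly one element for each $y\in X$. If $a\in P(x)$, $\theta\in\Theta$ and $y=a+\theta(x-a)\in X$, then $P(y)=\{a\}$ by Lemma \ref{lem_ray}, and hence $a\in K$. This rules out (E1). It also shows that $P(x)\cap X\subseteq K$ for every $x\in X$, which rules out (E2).
\end{proof}

\begin{lemma}
\label{lem_step}
Let $H$ be separable and infinite-dimensional, $M$ a nontrivial closed subset, and $\varphi$ a linear functional on a small subspace $V$. Then $\varphi$ extends to a subspace $V'\supseteq V$ with $\dim V'/V\le2$ in such a way that the kernel of every further linear extension to $H$ excludes $M$.
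\end{lemma}
\begin{proof}
We go through the alternatives of Theorem \ref{thm_tri}.

Assume (A), and fix $\theta\in\Theta$. The vectors $y=a+\theta(x-a)$ and $a$ are independent modulo $V$. Putting $\varphi(y)=0$ and $\varphi(a)=1$ secures (E1).

Assume that (B) holds and (A) fails. Let $x\notin V$ and let $a\ne b$ belong to $P(x)$. Then
\[
a=\lambda x+v,\qquad b=\mu x+w,\qquad\text{with }v,w\in V.
\]
If $\varphi(v)=\varphi(w)=0$, putting $\varphi(x)=0$ secures (E2). Otherwise we may assume that $\varphi(v)\ne0$. Choose $\theta\in\Theta$ with $\theta+(1-\theta)\lambda\ne0$. Then $y=a+\theta(x-a)$ spans $V+\R x$ together with $V$, and we put $\varphi(y)=0$. If $\varphi(a)$ were $0$, we would get $\varphi(x)=0$ and then $\varphi(v)=0$. So $\varphi(a)\ne0$, and (E1) holds.

Finally, assume that (C) holds and (B) fails. Then there are $x\in V$ and $a,b\in P(x)$ independent modulo $V$. If $\varphi(x)=0$, putting $\varphi(a)=\varphi(b)=0$ secures (E2). If $\varphi(x)\ne0$, fix $\theta\in\Theta$ and put $\varphi(a)=-\theta\varphi(x)/(1-\theta)$, which secures (E1).
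\end{proof}

\subsection{The main theorem}
A standard separable reduction lets us treat nonseparable spaces as well.

\begin{lemma}
\label{lem_sep}
Let $M$ be a nontrivial closed subset of an infinite-dimensional Hilbert space $H$. There is a closed separable infinite-dimensional subspace $E$ such that $M\cap E$ is nontrivial and has the following property: if $X\subseteq H$ is a subspace and $X\cap E$ excludes $M\cap E$ in $E$, then $X$ excludes $M$.
\end{lemma}
\begin{proof}
Choose two distinct points of $M$, such that the segment between them is not contained in $M$ if $\sigma=1$. Let $E_0$ be a closed separable infinite-dimensional subspace containing them. Given $E_n$, choose an optimal sequence for each point of a countable dense subset of $E_n$. Let $E_{n+1}$ be the closed span of $E_n$ and these sequences, and let $E$ be the closure of $\bigcup_nE_n$.

The functions $d$ defined by $M$ and by $M\cap E$ agree on a dense subset of $E$, hence on $E$. So for $x\in E$ every optimal point in $M\cap E$ is an optimal point in $M$. Conditions (E1) and (E2) therefore pass from $M\cap E$ to $M$.
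\end{proof}

\begin{theorem}
\label{thm_main}
Let $H$ be an infinite-dimensional real Hilbert space of density at most $\cc$, and let $Y$ be a small subspace. There is a dense hyperplane $X$ of $H$ containing $Y$ with the following properties. For every inner product on $X$ whose norm is equivalent to the given one,
\begin{itemize}
\item[(i)] every Chebyshev set in $X$ is convex;
\item[(ii)] every uniquely remotal set in $X$ is a singleton.
\end{itemize}
\end{theorem}
\begin{proof}
Consider all quadruples $(E,[\cdot,\cdot],\sigma,N)$ in which $E$ is a closed separable infinite-dimensional subspace of $H$, $[\cdot,\cdot]$ is an inner product on $E$ with an equivalent norm, $\sigma=\pm1$, and $N$ is a closed subset of $E$ that is nontrivial for $\sigma$ (and bounded if $\sigma=-1$). The space $H$ has cardinality $\cc$, and each quadruple is determined by countably many vectors and real numbers. So we can list the quadruples as $(E_\alpha,[\cdot,\cdot]_\alpha,\sigma_\alpha,N_\alpha)$, $\alpha<\cc$.

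We define by recursion an increasing chain of linear functionals $\varphi_\alpha:V_\alpha\to\R$. Choose unit vectors $v_1,v_2,\dots$ that are independent modulo $Y$. Let $V_0$ be the span of $Y$ and these vectors, and put $\varphi_0=0$ on $Y$ and $\varphi_0(v_n)=n$. At limit ordinals take unions.

At stage $\alpha$, apply Lemma \ref{lem_step} in the Hilbert space $(E_\alpha,[\cdot,\cdot]_\alpha)$ to the set $N_\alpha$, the sign $\sigma_\alpha$ and the restriction of $\varphi_\alpha$ to $V_\alpha\cap E_\alpha$. This gives a functional on a subspace $V'\subseteq E_\alpha$. It agrees with $\varphi_\alpha$ on $V_\alpha\cap V'=V_\alpha\cap E_\alpha$. Let $\varphi_{\alpha+1}$ be their common extension to $V_{\alpha+1}=V_\alpha+V'$. Throughout,
\[
\dim V_\alpha\le\dim Y+\aleph_0+|\alpha|<\cc,
\]
so the lemma applies at every stage.

Let $\varphi$ be a linear functional on $H$ that extends all the $\varphi_\alpha$, and put $X=\ker\varphi$. Since $\varphi$ is unbounded, $X$ is a dense hyperplane. It contains $Y$, and $X\cap E_\alpha$ excludes $N_\alpha$ for every $\alpha$.

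An equivalent inner product on $X$ extends to one on $H$, and we equip $H$ with this extension. Suppose that $K\subseteq X$ is a nonconvex Chebyshev set $(\sigma=1)$ or a uniquely remotal set with more than one point $(\sigma=-1)$. Its closure $M$ in $H$ is nontrivial. For $\sigma=1$ this holds because a Chebyshev set is closed in $X$, so that $K=M\cap X$.

Let $E$ be given by Lemma \ref{lem_sep}. The set $M\cap E$, with its inner product and sign, occurs in our list. Hence $X\cap E$ excludes $M\cap E$, and so $X$ excludes $M$. This contradicts Proposition \ref{prop_excl}.
\end{proof}

\begin{remark}
The construction uses the axiom of choice and no hypothesis beyond ZFC. It does not provide a Borel subspace with these properties, and it does not cover spaces of density greater than $\cc$.
\end{remark}

\section{Applications}
\label{sec_appl}
\subsection{Inner product spaces with the Bunt--Motzkin property}
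\begin{corollary}
Every infinite-dimensional inner product space of dimension less than $\cc$ is a dense subspace of an inner product space $X$ with the following property: a nonempty subset of $X$ is a Chebyshev set if and only if it is convex and contains a nearest point to each point of $X$. In particular, every metric projection onto a Chebyshev set of $X$ is nonexpansive.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm_main} with $Y$ the given space and $H$ its completion. In any inner product space, nearest points in a convex set are unique and depend nonexpansively on the point.
\end{proof}

For $Y=c_{00}$ we obtain a chain $c_{00}\subset X\subset\ell^2$ of dense inclusions. The first and last spaces contain nonconvex Chebyshev sets, by \cite{Johnson,Jiang} and \cite{NC}, and the middle one does not.

\begin{corollary}
There are $2^{\cc}$ dense hyperplanes of $\ell^2$, pairwise non-isomorphic as normed spaces, that satisfy $(i)$ and $(ii)$ of Theorem \ref{thm_main}.
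\end{corollary}
\begin{proof}
Make all choices in the recursion by means of fixed well-orderings. At the end of each stage, adjoin one more vector outside the current domain and give it the value $0$ or $1$ freely. Different sequences of values give different kernels, so we obtain $2^\cc$ hyperplanes. An isomorphism between two dense hyperplanes extends to a bounded operator on $\ell^2$, and there are only $\cc$ such operators. Each isomorphism class therefore contains at most $\cc$ of our hyperplanes.
\end{proof}

The conclusion of Theorem \ref{thm_main} does not hold for every dense hyperplane.
\begin{example}
Let $X_1$ be a dense hyperplane of $\ell^2$, so that $X=\ell^2\oplus X_1$ is a dense hyperplane of $\ell^2\oplus\ell^2$. By \cite[Theorem 1.1]{NC} there is a nonconvex Chebyshev set $K$ in $\ell^2$. Since
\[
\|(x,y)-(k,0)\|^2=\|x-k\|^2+\|y\|^2,
\]
the set $K\times\{0\}$ is a Chebyshev set in $X$. So the validity of the Bunt--Motzkin theorem in an inner product space is not determined by its completion and its codimension there.
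\end{example}

\subsection{A convexity criterion in Hilbert space}
The trichotomy also gives a sufficient condition for convexity in the complete case. It is purely algebraic and involves no continuity or compactness assumption.

\begin{corollary}
Let $H$ be a separable infinite-dimensional Hilbert space and $V$ a small subspace. Let $M$ be a Chebyshev set, or a closed uniquely remotal set, and let $\pi(x)$ denote the nearest, respectively farthest, point of $x$ in $M$. If
\[
\pi(x)\in\R x+V\qquad\text{for all }x\in H\setminus V,
\]
then $M$ is convex, respectively a singleton.
\end{corollary}
\begin{proof}
There are no ambiguous points, so (B) and (C) of Theorem \ref{thm_tri} fail. The hypothesis says that (A) fails. Hence $M$ is not nontrivial.
\end{proof}

In particular, the nearest point map of a nonconvex Chebyshev set in $\ell^2$ cannot preserve every subspace containing $c_{00}$. No single example can therefore serve for all the spaces between $c_{00}$ and $\ell^2$.

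\begin{thebibliography}{99}
\bibitem{Asplund68} E.~Asplund, Fr\'echet differentiability of convex functions, \emph{Acta Math.} 121 (1968), 31--47.
\bibitem{Asplund69} E.~Asplund, \v{C}eby\v{s}ev sets in Hilbert space, \emph{Trans. Amer. Math. Soc.} 144 (1969), 235--240.
\bibitem{BV} V.~S.~Balaganskii and L.~P.~Vlasov, The problem of convexity of Chebyshev sets, \emph{Russian Math. Surveys} 51 (1996), 1127--1190.
\bibitem{Bunt} L.~N.~H.~Bunt, \emph{Bijdrage tot de theorie der convexe puntverzamelingen}, Thesis, Groningen, 1934.
\bibitem{Deutsch} F.~Deutsch, \emph{Best Approximation in Inner Product Spaces}, Springer, New York, 2001.
\bibitem{Ekeland} I.~Ekeland, On the variational principle, \emph{J. Math. Anal. Appl.} 47 (1974), 324--353.
\bibitem{EL} I.~Ekeland and G.~Lebourg, Generic Fr\'echet-differentiability and perturbed optimization problems in Banach spaces, \emph{Trans. Amer. Math. Soc.} 224 (1976), 193--216.
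\bibitem{FM} J.~Fletcher and W.~B.~Moors, Chebyshev sets, \emph{J. Aust. Math. Soc.} 98 (2015), 161--231.
\bibitem{Jiang} M.~Jiang, On Johnson's example of a nonconvex Chebyshev set, \emph{J. Approx. Theory} 74 (1993), 152--158.
\bibitem{Johnson} G.~G.~Johnson, A nonconvex set which has the unique nearest point property, \emph{J. Approx. Theory} 51 (1987), 289--332.
\bibitem{Kechris} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, New York, 1995.
\bibitem{Klee} V.~Klee, Convexity of Chebyshev sets, \emph{Math. Ann.} 142 (1961), 292--304.
\bibitem{vanMill} J.~van Mill, Domain invariance in infinite-dimensional linear spaces, \emph{Proc. Amer. Math. Soc.} 101 (1987), 173--180.
\bibitem{Motzkin} T.~Motzkin, Sur quelques propri\'et\'es caract\'eristiques des ensembles convexes, \emph{Atti Accad. Naz. Lincei Rend.} (6) 21 (1935), 562--567.
\bibitem{NC} \emph{Nonconvex Chebyshev sets in real Hilbert spaces}, preprint, arXiv:2612.13653, December 2026.
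\bibitem{Pol} R.~Pol, An infinite-dimensional pre-Hilbert space not homeomorphic to its own square, \emph{Proc. Amer. Math. Soc.} 90 (1984), 450--454.
\end{thebibliography}

\end{document}
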